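\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\GapNC}{\mathsf{GapNC}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\trop}{\#\NC^1_{\mathrm{trop}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\clip}{clip}

\title{The Complexity of Optimization and Approximate Counting on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that expressions over the max-plus semiring with unary constants can be evaluated in uniform $\NC^1$. This determines the power of the class $\trop$, which Allender, Krebs, McKenzie, and Mertz had located between $\NC^1$ and logarithmic space. It also puts the optimization version of Courcelle's theorem into $\NC^1$ when a tree decomposition is given as a term. In addition, for $b=n^{1/\log\log n}$, arithmetic expressions of size $n$ are evaluated in $\NC^1$ modulo $2^b$ and, if no constant is negative, up to relative error $2^{-b}$. Either statement for $b=n^{\varepsilon}$ would collapse $\#\NC^1$ to $\NC^1$.
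\end{abstract}

\maketitle

\section{Introduction}

Dynamic programming on a tree can decide a property, count its witnesses, or find a best witness. These tasks correspond to the Boolean semiring, the natural numbers, and the max-plus (or tropical) semiring. Buss \cite{Buss87} proved that Boolean expressions can be evaluated in $\NC^1$. Elberfeld, Jakoby, and Tantau extended this to monadic second-order logic (MSO) and added a counting version. The notions used here are explained in Section~\ref{sec-prel}.

\begin{thm}[\cite{EJT12}]\label{thm-ejt}
Fix an MSO-formula $\varphi(X)$ and a number $k$. Let a structure be given together with a tree decomposition of width $k$ in term representation. Then the existence of a set satisfying $\varphi$ can be decided in $\NC^1$. The numbers of such sets of each cardinality, packed into one integer, can be computed in $\#\NC^1$.
\end{thm}

This theorem handles optimization by way of counting, which has a price. The class $\#\NC^1$ is contained in logarithmic space \cite{CMTV98,HAB02} and has Boolean circuits of depth $O(\log n\log^* n)$ by a result of Jung \cite{Jung85}, but it is not known to be contained in $\NC^1$.

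The same gap appears for the max-plus semiring itself. Jakoby and Tantau \cite{JT07} solved shortest and longest path problems on series-parallel graphs, and thereby tropical expressions, in logarithmic space. Allender and Mertz \cite{AM19} and Allender, Krebs, and McKenzie \cite{AKM19} studied the class $\trop$ of functions that have tropical circuits of logarithmic depth. They located it between $\NC^1$ and logarithmic space. To our knowledge it has been open whether it is more powerful than $\NC^1$. The numbers involved have only $O(\log n)$ bits, but adding or comparing two of them takes depth $\Omega(\log\log n)$, and there are $\log n$ levels.

We close this gap, and we obtain partial results for $\#\NC^1$ by the same method. Let $b(n)=n^{1/\log\log n}$. With all trees in term representation, our results are as follows; Table~\ref{table} compares them with the earlier bounds.
\begin{enumerate}
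\item Evaluating max-plus expressions with unary constants is $\NC^1$-complete. Every function in $\trop$ is computable in $\NC^1$.
\item In the setting of Theorem~\ref{thm-ejt}, a solution of maximum weight can be computed in $\NC^1$, for integer weights in unary.
\item Every $\#\NC^1$-function can be approximated in $\NC^1$ with relative error $2^{-b(n)}$.
\item The lowest $b(n)$ bits of every $\GapNC^1$-function can be computed in $\NC^1$.
\end{enumerate}
The exact evaluation of max-plus expressions with binary constants is not covered by our results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & earlier upper bounds & this paper\\ \hline
max-plus expressions, unary constants & $\Log$, depth $O(\log n\log^* n)$ & $\NC^1$-complete\\
MSO optimization, unary weights & $\Log$, depth $O(\log n\log^* n)$ & in $\NC^1$\\
$\#\NC^1$ with relative error $2^{-b(n)}$ & $\Log$, depth $O(\log n\log^* n)$ & in $\NC^1$\\
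lowest $b(n)$ bits of $\GapNC^1$ & $\Log$, depth $O(\log n\log^* n)$ & in $\NC^1$
\end{tabular}
\medskip
\caption{Optimization and counting on trees in term representation.}
\label{table}
\end{table}

A related unfolding appears in the bisimulation test for trees of Ganardi, G\"oller, and Lohrey \cite{GGL18}. They evaluate \emph{tree-shaped circuits}, in which each subcircuit is used several times by its parent. A full unfolding would be exponentially large. They therefore copy a subcircuit only at light edges, where the copy is paid for by a halving of the subtree size. As a result every copy has an address of $O(\log n)$ bits.

We use a similar accounting with three different quantities. With the subtree size, as in \cite{GGL18}, it turns a dynamic program into an expression of logarithmic depth. Next we replace each number in that expression by a sequence of approximations, of which only the residues modulo $8$ are kept. A residue may depend on many others, but every address bit is now paid for by a drop in height or by a drop in \emph{precision}. Finally, for (3) and (4), address bits are charged to the rounds of a Newton iteration.

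Several ingredients come from elsewhere. Balancing of semiring expressions is known \cite{BCGR92,GL19}, and Lemma~\ref{lem-heavy} is a convenient form of it. Computing with redundant digits from the most significant end is the principle of on-line arithmetic \cite{Avi61,TE77}. In hardware design, Fettweis and Meyr \cite{FM91} used it to pipeline the additions and comparisons of Viterbi decoders. Proposition~\ref{prop-max} brings this principle to uniform circuit complexity. Newton iteration on polynomial equation systems is classical as well, see e.g.\ \cite{EKL10}, and the use of Chinese remaindering with blocks of $\log\log n$ levels follows Jung \cite{Jung85}.

\section{Preliminaries}\label{sec-prel}

The input length is always denoted by $n$ and is assumed to be sufficiently large. We write $\lfloor x\rceil=\lfloor x+1/2\rfloor$.

\subsection{Trees and expressions}

Trees are rooted. A tree is \emph{binary} if each inner node has exactly two children. We write $|t|$ for the number of nodes in the subtree of $t$. At each inner node, the first child of maximal size is \emph{heavy} and the other child is \emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}, each ending in a leaf. A path from the root of an $n$-node tree visits at most $\log_2 n$ light children.

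The \emph{term representation} of a tree is its bracket string. The \emph{ancestor representation} lists all pairs in the ancestor relation. Each can be computed from the other in $\TC^0$ \cite{EJT12}. Sizes, depths, and heavy paths are then available in $\TC^0$ by counting.

All semirings are commutative. The \emph{max-plus semiring} is $\T=(\Z\cup\{-\infty\},\max,+)$. Negating all numbers turns it into the min-plus semiring. An \emph{expression} is a binary tree with operations at the inner nodes and constants at the leaves. It is \emph{complete of depth $d$} if its nodes are all bit strings of length at most $d$, where $v$ has the children $v0$ and $v1$. Such an expression is given by the table of its labels. The \emph{height} $\hgt(v)$ is $d$ minus the length of $v$.

\subsection{Computational complexity}

All circuit classes are $\mathsf{DLOGTIME}$-uniform. Thus $\AC^0\subseteq\TC^0\subseteq\NC^1\subseteq\Log$, and $\NC^1$ equals alternating logarithmic time \cite{Ruzzo81,BIS90}. We may assume that an alternating machine reads one input bit on each branch, at the end of the branch. A function of polynomial output length is in $\NC^1$ if its bits are. These functions are closed under composition.

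\begin{thm}[\cite{HAB02}]\label{thm-hab}
Iterated addition, iterated multiplication, and division with remainder of binary integers are in $\TC^0$. So is the conversion between binary notation and residues modulo polynomially bounded primes.
\end{thm}

By evaluating truncated power series after the usual range reduction, one also obtains $\TC^0$-approximations of $\ln x$ (for positive binary rationals $x$) and of $e^x$ (for polynomially bounded $|x|$) to polynomially many bits.

The classes $\#\NC^1$, $\GapNC^1$ \cite{CMTV98}, and $\trop$ \cite{AM19,AKM19} consist of the functions computed by uniform circuits of fan-in two and logarithmic depth over $\N$, $\Z$, and $(\N\cup\{\infty\},\min,+)$, respectively. The leaves carry constants and input literals. By uniformity, the unfolding of such a circuit into a complete expression can be computed in $\NC^1$.

\subsection{Tree-width and MSO}

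A \emph{tree decomposition} of a relational structure is a tree whose nodes carry sets of elements, called \emph{bags}. Every tuple of every relation lies within some bag, and the bags containing a given element form a non-empty subtree. The \emph{width} is the largest bag size minus one. MSO extends first-order logic by quantifiers over sets of elements.

\section{Complexity of max-plus expressions}\label{sec-trop}

This section is devoted to the following result.

\begin{thm}\label{thm-trop}
The value of an expression over $\T$, given in term representation with unary constants, can be computed in $\NC^1$. Deciding whether it is non-negative is $\NC^1$-complete under $\AC^0$-reductions.
\end{thm}

\begin{cor}
Every function in $\trop$ is computable in $\NC^1$.
\end{cor}

\subsection{Tree-shaped circuits over semirings}

For the applications we need several values per node. A \emph{tree-shaped circuit of dimension $k$} over a semiring $(S,\oplus,\otimes)$ consists of a binary tree in term representation with variables $x_t[1],\dots,x_t[k]$ for each node $t$. At a leaf, these variables are given constants. At a node $t$ with children $t'$ and $t''$ they are defined by
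\begin{equation}\label{eq-circuit}
 x_t[q]=\bigoplus_{p,r} w_t(q,p,r)\otimes x_{t'}[p]\otimes x_{t''}[r]
\end{equation}
with given constants $w_t(q,p,r)\in S$. This is a semiring variant of the Boolean notion in \cite{GGL18}. An expression is a tree-shaped circuit of dimension two, in which each node holds its value and the unit of $S$. The upper bound in Theorem~\ref{thm-trop} is therefore a special case of the next statement.

\begin{thm}\label{thm-trop-circuit}
For fixed $k$, all variables of a tree-shaped circuit of dimension $k$ over $\T$ with unary constants can be evaluated in $\NC^1$.
\end{thm}

We first unfold trees that are already shallow.

\begin{lem}\label{lem-shallow}
Let a tree of depth $O(\log n)$ be given in ancestor representation. Suppose that each node has $O(1)$ variables, each defined by an expression of size $O(1)$ in constants and variables of the children. Suppose also that one of the available operations has a neutral element. Then for each variable of the root, a complete expression of depth $O(\log n)$ with the same value can be computed in $\TC^0$.
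\end{lem}

\begin{proof}
Using the neutral element, make all defining expressions complete of the same depth $c\geq1$. Substituting them into each other gives an expression of depth $O(\log n)$. A constant above the last level is replaced by a complete subtree that has this constant at its leftmost leaf and neutral elements at the other leaves.

To find the label at an address, cut the address into blocks of $c$ bits. Try all nodes $t$ and all choices of one variable for each node on the path from the root to $t$, beginning with the given variable. There are polynomially many candidates. For each of them, check in parallel for all $j$ that the $j$-th block leads to the $(j+1)$-st variable in the definition of the $j$-th variable. The deepest successful candidate identifies the definition in which the address ends or meets a constant. This determines the label.
\end{proof}

\begin{lem}\label{lem-heavy}
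Fix $k$. Given a tree-shaped circuit of dimension $k$ and one of its variables, one can compute in $\TC^0$ a complete expression of depth $O(\log n)$ with the same value. Its constants are constants of the circuit or the zero and unit of the semiring.
\end{lem}

\begin{proof}
We may assume that the variable belongs to the root and that $t'$ in \eqref{eq-circuit} is the heavy child. Define $k\times k$ matrices by
\[
 M_t[q,p]=\bigoplus_r w_t(q,p,r)\otimes x_{t''}[r]
\]
for inner nodes and by $M_t[q,p]=x_t[q]$ for leaves. If $\pi=(t_1,\dots,t_m)$ is a heavy path, then $x_{t_1}$ is the first column of $M_{t_1}\cdots M_{t_m}$.

Assign to $t\in\pi$ the integer interval $I_t=[\,|t'|,|t|\,)$, or $[0,1)$ if $t$ is a leaf. These intervals partition $[0,|t_1|)$. Call an interval \emph{dyadic} if it has the form $[a2^s,(a+1)2^s)$ with $a,s\in\N$. Let $J_t$ be the first longest dyadic interval in $I_t$, and let $J_\pi$ be the shortest dyadic interval containing $[0,|t_1|)$. Then $|J_t|>|I_t|/4$ and $|J_\pi|<2|t_1|$.

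We build a new tree. Its nodes are the pairs $(\pi,J)$, where $J\subseteq J_\pi$ is dyadic and not properly contained in any $J_t$ with $t\in\pi$. The node holds the product $P(\pi,J)$, in path order, of all $M_t$ with $t\in\pi$ and $J_t\subseteq J$. There are three cases.
\begin{itemize}
\item If $J=J_t$, then $P(\pi,J)=M_t$. For a leaf $t$ this matrix is constant. Otherwise it is defined from the first column of $P(\pi',J_{\pi'})$, where $\pi'$ starts at $t''$. In that case $(\pi',J_{\pi'})$ is the only child.
\item Otherwise, if $|J|=1$, then $P(\pi,J)$ is the identity matrix.
\item Otherwise $P(\pi,J)=P(\pi,J^+)P(\pi,J^-)$ for the upper and lower halves of $J$, which give the two children.
\end{itemize}
Along an edge of the third kind, $|J|$ is halved. Along an edge of the first kind it grows by a factor less than $8$, since $|J_{\pi'}|<2|t''|<2|I_t|<8|J_t|$. A path has at most $\log_2 n$ edges of the first kind, because each enters a light child. Hence the new tree has depth $O(\log n)$.

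The node $(\pi,J)$ is an ancestor of $(\pi',J')$ if and only if either $\pi=\pi'$ and $J'\subseteq J$, or $\pi'$ lies in the light subtree of some $t\in\pi$ with $J_t\subseteq J$. This can be tested in $\TC^0$, so Lemma~\ref{lem-shallow} applies.
\end{proof}

\subsection{Unfolding along a potential}\label{sec-potential}

The remaining unfoldings are most easily described by alternating machines. We consider variables with values in a fixed finite set, and a machine that verifies claims of the form ``variable $x$ has value $a$''. It appends all its guesses and choices to a tape, which we call the \emph{address}. When it passes to another variable, it records only the move, such as ``left child, index plus two''. The name of the current variable can be recovered from the address.

We use two conventions. First, a bit that is computable in alternating time $O(\log n)$ from the input and the address is available in constant time. The machine guesses it and branches universally into a check and the continuation. Since the check halts, its cost occurs at most once on each branch, and we do not count it below. Second, suppose that $x$ is computable in this sense from $m$ other variables. Then the machine can guess their values, check that they yield $a$, and universally pass to one of the $m$ new claims. This takes $O(m)$ steps plus the time to record the move.

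\begin{lem}\label{lem-potential}
Let each variable $x$ have a potential $\Phi(x)\in\N$. Suppose that the verification of a claim about $x$ is correct provided that the claims it passes to are decided correctly. Suppose also that each of its branches
\begin{itemize}
\item halts within $O(\log n)$ steps, or
\item passes to a variable $y$ with $\Phi(y)<\Phi(x)$ within $O(\Phi(x)-\Phi(y))$ steps.
\end{itemize}
Then variables of potential $O(\log n)$ can be evaluated in $\NC^1$.
\end{lem}

\begin{proof}
Correctness follows by induction on $\Phi$. On each branch the potential differences add up to at most the initial potential. Hence the running time, and with it the length of the address, is $O(\log n)$.
\end{proof}

\subsection{Evaluating complete expressions}

A \emph{short number} is a signed binary number with $O(\log n)$ digits before and after the point.

\begin{prop}\label{prop-max}
Let $c$ be a constant. A complete expression of depth $O(\log n)$ with operations $+$, $-$, $\max$ and short constants can be evaluated in $\NC^1$ up to additive error $n^{-c}$.
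\end{prop}

\begin{proof}
Each level at most doubles the largest absolute value. So all values are bounded in absolute value by $2^B$ for some positive integer $B=O(\log n)$.

An \emph{approximation} of a real number $x$ is any sequence of integers $(X_i)_{i\geq -B}$ with
\begin{equation}\label{eq-approx}
 |X_i-2^ix|\leq 1 .
\end{equation}
We call $X_i\bmod 8$ its \emph{residue at precision $i$}. For $i>-B$, the \emph{digit} $e_i=X_i-2X_{i-1}$ lies in $[-3,3]$ by \eqref{eq-approx}. It is therefore determined by the residues at precisions $i-1$ and $i$. If $|x|\leq2^B$, then $|X_{-B}|\leq2$, so $X_{-B}$ is determined by its residue as well.

We define an approximation for every node. At a leaf with value $x$ we take $X_i=\lfloor 2^ix\rfloor$. Now let $v$ be an inner node whose children have values $x,y$ and approximations $(X_i),(Y_i)$ with digits $e_i,f_i$.

\emph{Sum and difference.} We set
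\begin{equation}\label{eq-add}
 Z_i=\lfloor (X_{i+2}\pm Y_{i+2})/4\rceil .
\end{equation}
Then $|Z_i-2^i(x\pm y)|\leq 1/2+2/4=1$. The residue of $Z_i$ depends only on $X_{i+2}$ and $Y_{i+2}$ modulo $32$. Since
\begin{equation}\label{eq-32}
 X_{i+2}=4X_i+2e_{i+1}+e_{i+2},
\end{equation}
it is a fixed function of the residues of the children at precisions $i$, $i+1$, $i+2$.

\emph{Maximum.} We set $Z_i=\max(X_i,Y_i)$, which satisfies \eqref{eq-approx} for $\max(x,y)$. Let $\clip(a)=\max(-6,\min(6,a))$, and call $s_i=\clip(X_i-Y_i)$ the \emph{state} of $v$ at precision $i$. The residue of $Z_i$ is determined by $s_i$ and the residues of $X_i$ and $Y_i$. The state $s_{-B}$ is determined by the residues of $X_{-B}$ and $Y_{-B}$. For $i>-B$ we claim that
\begin{equation}\label{eq-state}
 s_i=\clip(2s_{i-1}+e_i-f_i).
\end{equation}
Indeed, $X_i-Y_i=2(X_{i-1}-Y_{i-1})+e_i-f_i$, which gives \eqref{eq-state} if $|s_{i-1}|<6$. If $s_{i-1}=6$, then both $X_i-Y_i$ and $2s_{i-1}+e_i-f_i$ are at least $12-6$, so both sides equal $6$. The case $s_{i-1}=-6$ is symmetric.

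The variables for Lemma~\ref{lem-potential} are the residues and the states. The residue of $v$ at precision $i$ receives the potential
\begin{equation}\label{eq-phi}
 5\hgt(v)+i+B,
\end{equation}
and the corresponding state receives a potential that is smaller by one. Residues at leaves are computed directly from the input. Every other variable is a fixed function of a bounded number of variables of smaller potential, and the move to any of them is recorded in constant time. The label of $v$ and the test $i=-B$ are available by the first convention. So the lemma applies.

Let $\ell=\lceil c\log_2 n\rceil$. We compute in $\NC^1$ the residues of the root at all precisions from $-B$ to $\ell$. From them we obtain $X_\ell=2^{\ell+B}X_{-B}+\sum_{-B<i\leq\ell}2^{\ell-i}e_i$ for the root by iterated addition, and we output $2^{-\ell}X_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-trop-circuit}]
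We treat all variables in parallel. Lemma~\ref{lem-heavy} gives a complete expression of depth $d=O(\log n)$ whose finite constants lie in $[-n,n]$. By distributivity, its value is a maximum of sums of at most $2^d$ leaves each.

Replace $-\infty$ by $-3n2^d$. A sum that avoids these leaves is unchanged and is at least $-n2^d$. Every other sum is at most $-2n2^d$. So the new value determines the old one. The new value is an integer, and we obtain it from Proposition~\ref{prop-max} by rounding.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm-trop}]
Only hardness remains. Evaluating Boolean expressions over $\wedge$ and $\vee$ is $\NC^1$-hard under $\AC^0$-reductions \cite{Buss87}. Replace $\vee$, $\wedge$, true, and false by $\max$, $+$, $0$, and $-1$, respectively. By induction, true subexpressions receive the value $0$ and false ones a negative value.
\end{proof}

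\section{Complexity of arithmetic expressions}\label{sec-arith}

We now turn from optimization to counting. Throughout this section $c>0$ is an arbitrary constant and $b=\lceil n^{c/\log\log n}\rceil$.

\begin{thm}\label{thm-arith}
Let $x$ be the value of an expression in term representation, or of a variable in a tree-shaped circuit of fixed dimension, over $(\Z,+,\cdot)$. Constants are given in binary.
\begin{enumerate}
\item If all constants are non-negative, then an integer $y$ with $|y-x|\leq 2^{-b}x$ can be computed in $\NC^1$.
\item The number $x\bmod 2^b$ can be computed in $\NC^1$.
\end{enumerate}
\end{thm}

This gives results (3) and (4) of the introduction. Applying part (2) with a larger constant $c$ also yields:

\begin{cor}
Every $\GapNC^1$-function whose values have $n^{O(1/\log\log n)}$ bits is computable in $\NC^1$.
\end{cor}

The value of an expression has polynomially many bits. So if either part of Theorem~\ref{thm-arith} held with $b=n^\varepsilon$ for some $\varepsilon>0$, then padding would allow the exact computation of all $\#\NC^1$-functions in $\NC^1$.

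\subsection{Inverse polynomial error}

We first compute with logarithms. Let $g(z)=\ln(1+e^{-z})$. Then
\begin{equation}\label{eq-lse}
 \ln(e^x+e^y)=\max(x,y)+g(\max(x-y,y-x)).
\end{equation}
We have $0<g(z)\leq e^{-z}$, $|g'(z)|\leq1$, and $|g''(z)|\leq1/4$ for all real $z$. In a complete expression, a $g$-node applies $g$ to its left child and ignores its right child.

\begin{prop}\label{prop-g}
Proposition~\ref{prop-max} remains true if the expression also contains $g$-nodes with non-negative arguments.
\end{prop}

\begin{proof}
We extend the earlier proof and keep the potential \eqref{eq-phi}. The value of a $g$-node lies in $[0,1]$, so the bound $2^B$ is unaffected. Let $v$ be a $g$-node whose argument $z\geq0$ has the approximation $(X_j)$ with digits $e_j$. We give $v$ the states $s_j=\clip(X_j)$. They satisfy \eqref{eq-state} with $f_j=0$ and are verified as before. We must define an approximation $(Z_i)$ of $g(z)$ and verify its residues.

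For $i\leq0$ we set $Z_i=0$. Now fix $i\geq1$ and put
\[
 a=\max(-i,-B),\qquad h=\lceil i/2\rceil,\qquad m=i+3 .
\]
The \emph{coarse data} are the state $s_a$ and the residues of $X_a,\dots,X_h$. These are $O(i)$ variables. We define real numbers $T_h,\dots,T_m$, distinguishing two cases.

\emph{Case 1: $s_a=6$.} Since $|X_{-B}|\leq2$, we have $a=-i$ and hence $z\geq5\cdot2^i\geq i$. Thus $2^ig(z)\leq(2/e)^i\leq1$, and $Z_i=0$ satisfies \eqref{eq-approx}. We let all $T_j$ be zero.

\emph{Case 2: $s_a<6$.} As $X_a\geq-1$, we have $X_a=s_a$. So the coarse data determine $z_h=2^{-h}X_h$. Let
\[
 T_h=2^ig(z_h),\qquad T_j=2^{i-j}g'(z_h)\,e_j\quad(h<j\leq m).
\]
Their sum is $2^i\bigl(g(z_h)+g'(z_h)(2^{-m}X_m-z_h)\bigr)$. We have $|z-z_h|\leq2^{-h}$ and $|z-2^{-m}X_m|\leq2^{-m}$. Taylor's theorem therefore gives
\begin{equation}\label{eq-taylor}
 |T_h+\dots+T_m-2^ig(z)|\leq 2^i\bigl(2^{-2h}/8+2^{-m}\bigr)\leq 1/4 .
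\end{equation}

In both cases we approximate each $T_j$ at precisions $p\geq0$ by a fixed algorithm, which returns $0$ in Case~1. Its input consists of $i$, $j$, $p$, the coarse data, and, if $j>h$, the digit $e_j$. For $i,p=O(\log n)$ this is possible in alternating time $O(\log n)$ by the remark after Theorem~\ref{thm-hab}.

Let $S_h=T_h$ and $S_j=S_{j-1}+T_j$ for $h<j\leq m$. We approximate these partial sums by the rule \eqref{eq-add}. Let $A$ be the resulting approximation of $S_m$ at precision $2$, and set $Z_i=\lfloor A/4\rceil$. In Case~1 this is $0$. In Case~2, \eqref{eq-taylor} yields $|Z_i-2^ig(z)|\leq1/2+1/4+1/4=1$. Hence $(Z_i)$ is an approximation of $g(z)$.

It remains to verify a claim about the residue of $Z_i$ as required by Lemma~\ref{lem-potential}. By \eqref{eq-32}, this residue is a function of the residues of $S_m$ at precisions $0,1,2$. The machine descends through $S_m,S_{m-1},\dots$, spending constant time on each addition. Each branch arrives at a claim about a residue of some $T_j$. This happens after $O(m-j+1)$ steps and at a precision $p=O(i)$.

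If $j>h$, the machine guesses the residues of $X_{j-1}$ and $X_j$, and thereby $e_j$. It universally passes to one of these two claims or continues. In the first case the potential drops by at least $5+i-j=m-j+2$, which pays for the steps taken.

If the machine continues, or if $j=h$, it guesses the coarse data. It checks the claimed residue of $T_j$ against its guesses and universally passes to one of the coarse variables. Altogether it has then taken $O(i)$ steps. The potential drops by at least $i+1$ for the state $s_a$, and by at least $5+i-h\geq i/2+4$ for a residue. So Lemma~\ref{lem-potential} applies.
\end{proof}

\begin{lem}\label{lem-start}
Let a complete expression over $\N$ of depth $d=O(\log n)$ with constants below $2^n$ be given, and let $\varepsilon=2^{-\ell}$ with $1\leq\ell=O(\log n)$. One can compute in $\NC^1$ an integer $y$ with $|y-x|\leq\varepsilon x$, where $x$ is the value of the expression.
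\end{lem}

\begin{proof}
Replace each constant $0$ by a variable $\theta$. The value becomes a polynomial $x(\theta)$ with non-negative coefficients and $x(0)=x$. By induction on the depth, $x(1)\leq U:=2^{n2^d}$. For $\theta=\varepsilon/(8U)$ we obtain a positive value $x'$ with $x\leq x'\leq x+\varepsilon/8$.

Now replace each constant by its natural logarithm, each product by a sum, and each sum by the operation \eqref{eq-lse}. The new value is $\ln x'$, and the new constants are polynomially bounded in absolute value. Both new operations are $1$-Lipschitz in each argument, so errors at the leaves are amplified by a factor of at most $2^d$. We may therefore round the constants to short numbers, at the cost of any prescribed inverse polynomial error.

We unfold the result by Lemma~\ref{lem-shallow}, apply Proposition~\ref{prop-g}, and exponentiate approximately. This gives a number $\tilde y$ with $|\tilde y-x'|\leq\varepsilon x'/8$. Let $y=\lfloor\tilde y\rceil$. If $x=0$, then $|\tilde y|<1/2$ and $y=0$. If $x\geq1$, then $|\tilde y-x|\leq\varepsilon x/2$. Since $x$ is an integer, rounding at most doubles this error.
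\end{proof}

\subsection{Doubling the precision}

Fix a complete expression over $\Z$ of depth $d=O(\log n)$, and let $x_v$ be the value of node $v$. Suppose that we are given \emph{start values} $y_{v,0}\in\Z$ with polynomially many bits. At a leaf we set $y_{v,r}=x_v$ for all $r\geq0$. For $r\geq1$ we set $y_{v,r}=y_{v0,r}+y_{v1,r}$ at a sum node, and at a product node
\begin{align}
 y_{v,r}&=y_{v0,r}\,y_{v1,r}-(y_{v0,r}-y_{v0,r-1})(y_{v1,r}-y_{v1,r-1})\label{eq-newton}\\
 &=y_{v1,r-1}\,y_{v0,r}+y_{v0,r-1}\,y_{v1,r}-y_{v0,r-1}\,y_{v1,r-1}.\label{eq-affine}
\end{align}
This is Newton's iteration for the equations of the expression. We use \eqref{eq-newton} to bound the error. For the evaluation we use \eqref{eq-affine}, which is affine in the values of round $r$.

\begin{lem}\label{lem-newton}
For $R=O(\log n/\log\log n)$, the numbers $y_{v,R}$ can be computed in $\NC^1$ from the expression and the start values.
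\end{lem}

\begin{proof}
If the numbers of all rounds at the children of $v$ have at most $L$ bits, then $y_{v,r}$ has at most $2L+2$ bits for $r\geq1$. Hence all numbers have polynomially many bits. By Theorem~\ref{thm-hab} it suffices to compute them modulo each prime $p$ up to a polynomial bound. Fix $p$, and reduce the constants and start values modulo $p$ in advance.

Let $\lambda=\lceil\log_2\log_2 n\rceil$. The variables for Lemma~\ref{lem-potential} are the bits of the numbers $y_{v,r}\bmod p$ with $r\leq R$. Their potential is
\[
 \hgt(v)+\lambda r=O(\log n).
\]
If $r=0$ or $v$ is a leaf, the bit is read from the input.

Otherwise let $F$ be the set of descendants of $v$ at distance $\min(\lambda,\hgt(v))$. Let $P$ be the set of product nodes in the subtree of $v$ that lie strictly above $F$. For $u\in F\cup P$, consider the product nodes on the path from $v$ to $u$, excluding $u$. Let $c_u$ be the product of the numbers $y_{w,r-1}$, where $w$ ranges over their children off the path. Expanding \eqref{eq-affine} gives
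\[
 y_{v,r}=\sum_{u\in F}c_u\,y_{u,r}-\sum_{u\in P}c_u\,y_{u0,r-1}\,y_{u1,r-1}.
\]
Modulo $p$, this is a signed sum of $O(2^\lambda)$ products, each with at most $\lambda+1$ factors of $O(\log n)$ bits. The whole instance has $2^{O(\lambda)}$ bits. By Theorem~\ref{thm-hab}, a claim about one bit of the result can be verified in alternating time $O(\lambda)$, where each branch ends by reading one bit of the instance.

We run this verification without writing the instance down. If the requested bit belongs to $p$, to the format of the instance, or to a leaf, we check it directly and halt. Otherwise it is a variable, which we reach by recording its position relative to $v$, the change of round, and its bit index. This takes $O(\lambda)$ steps. The variable belongs to round $r-1$ at a node below $v$, or to round $r$ at a node $\lambda$ levels below $v$. In both cases the potential drops by at least $\lambda$.
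\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arith}]
By Lemma~\ref{lem-heavy} we may start from a complete expression of depth $d=O(\log n)$. Let $R=\lceil\log_2 b\rceil=O(\log n/\log\log n)$. By Lemma~\ref{lem-newton}, we only have to supply start values for which round $R$ is accurate enough.

For (2), let $y_{v,0}=x_v\bmod2$ at inner nodes. These bits are values of Boolean formulas of logarithmic depth, so they are computable in $\NC^1$. We claim that $y_{v,r}\equiv x_v\pmod{2^{2^r}}$. This follows by induction on $r$ and the height of $v$, because both differences in \eqref{eq-newton} are divisible by $2^{2^{r-1}}$. As $2^R\geq b$, part (2) follows.

For (1), put $K=4^{d+1}$. Suppose that $|y_{v,r-1}-x_v|\leq\varepsilon x_v$ for all $v$, where $K\varepsilon\leq1$. Let $\eta_h=4^{h+1}\varepsilon^2$, so that $\eta_h\leq\varepsilon\leq1$ for $h\leq d$. We show by induction on the height that
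\[
 |y_{v,r}-x_v|\leq\eta_{\hgt(v)}\,x_v .
\]
This is clear at leaves. It is preserved at sum nodes because all $x_v$ are non-negative. At a product node of height $h+1$, \eqref{eq-newton} bounds the error by
\[
 \bigl(2\eta_h+\eta_h^2+(\eta_h+\varepsilon)^2\bigr)\,x_{v0}\,x_{v1}\leq(3\eta_h+4\varepsilon^2)\,x_v\leq\eta_{h+1}\,x_v .
\]
So one round replaces the error bound $\varepsilon$ by $K\varepsilon^2$, that is, it squares $K\varepsilon$. Lemma~\ref{lem-start}, applied to all nodes in parallel, provides start values with $K\varepsilon=1/2$. After $R$ rounds the relative error is at most $2^{-2^R}\leq2^{-b}$.
\end{proof}

\section{Further applications}

\subsection{Optimization and counting for MSO}

\begin{thm}\label{thm-mso}
Fix an MSO-formula $\varphi(X)$ and a number $k$, and let $b$ be as in Section~\ref{sec-arith}. Let a structure be given with unary integer weights on its elements and with a tree decomposition of width $k$ in term representation. The following can be computed in $\NC^1$:
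\begin{enumerate}
\item a set of maximum weight among those satisfying $\varphi$, or the answer that there is none;
\item the number of sets satisfying $\varphi$, both modulo $2^b$ and up to relative error $2^{-b}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first make the decomposition binary. A node with $m\geq1$ children is replaced by a path of $m$ copies of itself. The $j$-th child is attached to the $j$-th copy, and a leaf with an empty bag is attached to the last copy. On ancestor representations this is possible in $\TC^0$.

Order each bag by the names of its elements. Label each node with the isomorphism type of its ordered bag and with the positions it shares with the bag of its parent. These labels come from a fixed alphabet. We encode a set $X$ by marking each of its elements in the topmost bag that contains it. By the standard translation of MSO into automata \cite{ALS91}, there is a fixed deterministic bottom-up tree automaton that accepts exactly the encodings of the sets satisfying $\varphi$.

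For (1), let $w_t(q,p,r)$ be the largest weight of a marking at $t$ with which the automaton moves from the child states $p,r$ to $q$. If there is no such marking, let it be $-\infty$. Define the constants at the leaves in the same way. Then $x_t[q]$ in \eqref{eq-circuit} is the largest weight of a marking of the subtree of $t$ that leads to state $q$. Theorem~\ref{thm-trop-circuit} computes all these values. There is no solution if and only if every accepting state has value $-\infty$ at the root.

Otherwise choose a best accepting state at the root. For every pair $(t,q)$ with finite value, choose the first marking and pair of child states that attain $x_t[q]$. Each edge of the tree now carries a partial map from the state of the parent to the state of the child. The state at a node is obtained by composing these maps along the path from the root. This is a product in a fixed finite monoid and hence in $\NC^1$. The chosen markings at these states form an optimal set.

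For (2), let $w_t(q,p,r)$ and the constants at the leaves count the markings instead. Apply Theorem~\ref{thm-arith} and sum over the accepting states.
\end{proof}

Part (1) covers, for example, maximum weight independent set, minimum weight dominating set, and, on incidence structures, shortest path and Steiner tree.

\subsection{Weighted automata and cost register automata}

A \emph{weighted automaton} over $\T$ assigns a square matrix to each letter. It maps a word to the product of its matrices, multiplied by a fixed row vector and a fixed column vector. A \emph{copyless cost register automaton} \cite{ADD13} over $\T$ is a deterministic finite automaton with finitely many registers. Each transition assigns to every register an expression in the old register values and constants, and uses each old value at most once in total. The output is a further such expression, chosen by the last state. In the tropical case, these automata were known to be computable in logarithmic space \cite{AM19}.

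\begin{cor}
The function computed by a fixed weighted automaton or a fixed copyless cost register automaton over $\T$ is in $\NC^1$.
\end{cor}

\begin{proof}
The product for a weighted automaton is a tree-shaped circuit whose inner nodes form a path. So Theorem~\ref{thm-trop-circuit} applies.

For a register automaton, compute the sequence of states in $\NC^1$ and connect the expressions of successive transitions. An update of the form $x:=y$ is written as $x:=y+0$. Since the automaton is copyless, the part that is reachable from the output is a tree. Whether a register at one position flows into a register at a later position is decided by a product of Boolean matrices of fixed size. Hence the ancestor representation of this tree is computable in $\NC^1$, and Theorem~\ref{thm-trop} applies.
\end{proof}

\section{Conclusion}

For trees in term representation we have obtained the following bounds:
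\begin{enumerate}
\item Evaluating max-plus expressions with unary constants is $\NC^1$-complete.
\item MSO-definable optimization problems with unary weights are in $\NC^1$ on tree decompositions of bounded width.
\item Arithmetic expressions can be evaluated in $\NC^1$ to a precision of $n^{O(1/\log\log n)}$ bits. This holds for the lowest bits in general, and for the relative error if no constant is negative.
\end{enumerate}
In each case the circuit is unfolded, and the bits of an address are charged to a potential of logarithmic size.

Two questions remain. The first concerns max-plus expressions with binary constants. The potential \eqref{eq-phi} is then too large, and we do not know whether they can be evaluated exactly in logarithmic space. The second is whether $\#\NC^1$ collapses to $\NC^1$. Lemma~\ref{lem-newton} spends constant time per level of the expression, but time $\log\log n$ per round. Constant time per round would give the collapse.

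\begin{thebibliography}{99}

\bibitem{AKM19} E.~Allender, A.~Krebs, and P.~McKenzie. Better complexity bounds for cost register automata. \emph{Theory Comput. Syst.} 63, 2019.

\bibitem{AM19} E.~Allender and I.~Mertz. Complexity of regular functions. \emph{J. Comput. Syst. Sci.} 104, 2019.

\bibitem{ADD13} R.~Alur, L.~D'Antoni, J.~Deshmukh, M.~Raghothaman, and Y.~Yuan. Regular functions and cost register automata. In \emph{Proc. LICS}, 2013.

\bibitem{ALS91} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.

\bibitem{Avi61} A.~Avi\v{z}ienis. Signed-digit number representations for fast parallel arithmetic. \emph{IRE Trans. Electronic Computers} EC-10, 1961.

\bibitem{BIS90} D.~A.~M. Barrington, N.~Immerman, and H.~Straubing. On uniformity within $\NC^1$. \emph{J. Comput. Syst. Sci.} 41, 1990.

\bibitem{Buss87} S.~R. Buss. The Boolean formula value problem is in ALOGTIME. In \emph{Proc. STOC}, 1987.

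\bibitem{BCGR92} S.~R. Buss, S.~A. Cook, A.~Gupta, and V.~Ramachandran. An optimal parallel algorithm for formula evaluation. \emph{SIAM J. Comput.} 21, 1992.

\bibitem{CMTV98} H.~Caussinus, P.~McKenzie, D.~Th\'erien, and H.~Vollmer. Nondeterministic $\NC^1$ computation. \emph{J. Comput. Syst. Sci.} 57, 1998.

\bibitem{EJT12} M.~Elberfeld, A.~Jakoby, and T.~Tantau. Algorithmic meta theorems for circuit classes of constant and logarithmic depth. In \emph{Proc. STACS}, 2012.

\bibitem{EKL10} J.~Esparza, S.~Kiefer, and M.~Luttenberger. Newtonian program analysis. \emph{J. ACM} 57, 2010.

\bibitem{FM91} G.~Fettweis and H.~Meyr. High-speed parallel Viterbi decoding: algorithm and VLSI-architecture. \emph{IEEE Communications Magazine} 29, 1991.

\bibitem{GGL18} M.~Ganardi, S.~G\"oller, and M.~Lohrey. The complexity of bisimulation and simulation on finite systems. \emph{Log. Methods Comput. Sci.} 14(4:5), 2018.

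\bibitem{GL19} M.~Ganardi and M.~Lohrey. A universal tree balancing theorem. \emph{ACM Trans. Comput. Theory} 11, 2019.

\bibitem{HAB02} W.~Hesse, E.~Allender, and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65, 2002.

\bibitem{JT07} A.~Jakoby and T.~Tantau. Logspace algorithms for computing shortest and longest paths in series-parallel graphs. In \emph{Proc. FSTTCS}, 2007.

\bibitem{Jung85} H.~Jung. Depth efficient transformations of arithmetic into Boolean circuits. In \emph{Proc. FCT}, 1985.

\bibitem{Ruzzo81} W.~L. Ruzzo. On uniform circuit complexity. \emph{J. Comput. Syst. Sci.} 22, 1981.

\bibitem{TE77} K.~S. Trivedi and M.~D. Ercegovac. On-line algorithms for division and multiplication. \emph{IEEE Trans. Computers} C-26, 1977.

\end{thebibliography}

\end{document}
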